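\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mX}{\mathbf{X}}
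\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\tri}{\triangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sk}{\mathscr{S}^q_\Sigma(\bM)}
\newcommand{\St}[1]{\mathscr{S}^q_{#1}(\bB)}
\newcommand{\rSt}{\overline{\mathscr{S}}{}^q_\Sigma(\bB)}
\newcommand{\pT}{\check{p}_\Sigma^{\sfT}}
\DeclareMathOperator{\Frac}{Frac}

\title[Ensemble compatibility and the trace of an edge]{Ensemble compatibility of quantum duality maps\\ and the quantum trace of an edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ishibashi--Karuo that the ensemble map intertwines the quantum duality maps $\bI_\A$ and $\bI_\X$ of an unpunctured marked surface. The proof rests on one computation: the state sum for the quantum trace of an edge has a single term, whose exponent telescopes under the ensemble map. The multiplicativity of the ensemble map and the flip invariance of $\bI_\A$ come out as consequences. We also recover the basis property of $\bI_\A$ without theta functions.
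\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background: two quantum duality maps}
Let $\Sigma$ be a marked surface whose marked points all lie on the boundary. It carries two quantum algebras of cluster type. The quantum cluster Poisson algebra $\cO_v(\X_\Sigma)$ of Fock--Goncharov \cite{FG09} deforms the shear coordinates, and the quantum upper cluster algebra $\cO_q(\A_\Sigma)$ of Berenstein--Zelevinsky \cite{BZ} deforms the lambda lengths. For $v=q^{-2}$ they are connected by the ensemble map $p_\Sigma^\ast$, taken with the boundary term of Goncharov--Shen \cite{GS19}.

Both algebras can be reached from skein theory. Muller \cite{Muller} embedded his skein algebra $\Sk$ into $\cO_q(\A_\Sigma)$, and the bracelets \cite{Th} then give a duality map $\bI_\X$. On the other side, the quantum trace of Bonahon--Wong \cite{BW11} led Allegretti--Kim \cite{AK} to a duality map $\bI_\A$ for punctured surfaces without boundary. Ishibashi--Karuo \cite{IK} defined $\bI_\A$ in the presence of boundary by means of L\^e's stated skein algebra $\St{\Sigma}$ \cite{Le18}. Their main theorem reads as follows.

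\begin{introthm}[{\cite[Theorem 1]{IK}}; Theorem \ref{thm:main} below]\label{intro:main}
For every unpunctured marked surface $\Sigma$ and $v=q^{-2}$, the square
\[
\begin{tikzcd}
\A_\Sigma(\bZ^\sfT) \ar[r,"\bI_\A"] \ar[d,"\pT"'] & \cO_v(\X_\Sigma) \ar[d,"p_\Sigma^\ast"] \\
\X_\Sigma(\bZ^\sfT) \ar[r,"\bI_\X"'] & \cO_q(\A_\Sigma)
\end{tikzcd}
\]
commutes, where $\pT$ is the tropical Langlands dual ensemble map.
\end{introthm}

\subsection{A proof via the quantum traces of edges}
Fix an ideal triangulation $\tri$. The proof is summarized by the diagram
\[
\begin{tikzcd}
\Sk \ar[r,hook] \ar[d,"\iota"'] & \A^q_\tri \ar[d,dashed,"\psi_\tri"'] & \X^v_\tri \ar[l,"p_\tri^\ast"'] \ar[dl,hook'] \\
\St{\Sigma} \ar[r,"\Tr_\tri"'] & \cZ^q_\tri &
\end{tikzcd}
\]
in which $\A^q_\tri$, $\X^v_\tri$ and $\cZ^q_\tri$ are quantum tori, and $\iota$ slides the ends of a tangle off the marked points. A slid edge of $\tri$ runs through the fans of triangles at its two ends, and we observe the following (Proposition \ref{prop:edge}).
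\begin{itemize}
\item Along a fan each state forces the next one, so the trace of an edge is a monomial. Hence $\psi_\tri$ exists, by localization.
\item Along the same fan the ensemble map telescopes, and the Goncharov--Shen term cancels what is left at the boundary. Hence the triangle commutes and $\psi_\tri$ is injective.
\end{itemize}
The map $\psi_\tri$ carries $\bI_\X(\pT L)$ to $\bI_\A(L)$ factor by factor, and the theorem follows. The only outside results used are those which set up its objects: Theorems \ref{thm:Muller} and \ref{thm:Le}, the invertibility of peripheral arcs, and the standard combinatorics of flips.

Let us compare this with earlier work. The proof in \cite{IK} starts from the isomorphism of L\^e--Yu \cite[Theorem 5.2]{LY22} between the reduced stated skein algebra and the localized Muller algebra. It matches splitting with cutting along an arc, treats the triangle, and glues over a triangulation with doubled edges using an auxiliary torus and ensemble map. It takes the multiplicativity of $p_\tri^\ast$ from a matrix identity of \cite{Ish}, and the flip invariance of the trace from \cite{BW11,Hi}.

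The closest work to ours is \cite[Theorem 7.1]{LY22}; see also \cite{Le19} for links and \cite{LY23} for $\mathrm{SL}_n$. L\^e--Yu embed the whole stated skein algebra into two enlarged quantum tori, and relate the embeddings by a monomial map extending $\psi_\tri$. Together with the inversion formula \cite[Theorem 2.16]{Ish}, this gives a second route to Theorem \ref{intro:main} (cf.\ \cite[Section 4.4]{IK}). The idea of comparing the two sides through the monomial traces of edges is due to L\^e--Yu, and the two formulas in Proposition \ref{prop:edge} are versions of their formula and of Ishibashi's. The idea of reading coordinate changes inside Muller's algebra is due to L\^e \cite{Le19}.

Our contribution is to obtain both formulas from one pass along a fan, using only the ordinary quantum trace, and to show that this suffices for the whole theorem. In particular we need no enlarged or balanced tori, no L\^e--Yu isomorphism, no basis or injectivity theorem for stated skein algebras, no prior identity between the exchange and compatibility matrices, and no square-root coordinate changes.

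The map $\psi_\tri$ also gives a quick proof of the next statement, which is obtained in \cite[Section 5.2]{IK} from the theory of quantum theta functions, in particular from \cite{MQ}.

\begin{introthm}[Theorem \ref{thm:basis}]
If each component of $\Sigma$ has at least two marked points, then $\bI_\A$ parametrizes a basis of $\cO_v(\X_\Sigma)$.
\end{introthm}

\section{Triangulations and their quantum tori}

\subsection{Unpunctured marked surfaces}
Throughout, $\Sigma$ is a compact oriented surface with a finite set $\bM\subset\partial\Sigma$ of marked points meeting every boundary component, and $\Sigma$ admits an ideal triangulation. The set of \emph{boundary intervals}, that is, components of $\partial\Sigma\setminus\bM$, is denoted by $\bB$. They are oriented so that $\Sigma$ lies on their left. An ideal triangulation $\tri$ has edge set $e(\tri)\supset\bB$. As there are no punctures, each triangle has three distinct sides. We write $N$ and $M$ for the lattices with bases $(\sfe_\alpha)_{\alpha\in e(\tri)}$ and $(\sff_\alpha)_{\alpha\in e(\tri)}$.

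For a triangle $T$, put $\ve_{\alpha\beta}(T)=1=-\ve_{\beta\alpha}(T)$ if the side $\beta$ follows the side $\alpha$ counterclockwise along $\partial T$, and let all other entries be zero.\footnote{Equivalently, $\beta$ follows $\alpha$ clockwise about their common vertex. This is the sign of the face matrix of \cite{Le19}, and of the figures and computations in \cite{IK}.} The \emph{exchange matrix} is $\ve=\sum_T\ve(T)$. The \emph{compatibility matrix} $\pi_{\alpha\beta}$ counts the pairs formed by an end of $\alpha$ and an end of $\beta$ at a common marked point, with sign $+1$ if the first is clockwise from the second and $-1$ if it is counterclockwise.

\subsection{Quantum tori and the ensemble map}
Let $\bZ_q=\bZ[q^{\pm1/2}]$, $v=q^{-2}$ and $\bZ_v=\bZ[v^{\pm1/2}]=\bZ[q^{\pm1}]$. If $x_ix_j=q^{c_{ij}}x_jx_i$, the \emph{Weyl product} is
\[
[x_1\cdots x_n]:=q^{-\frac12\sum_{i<j}c_{ij}}x_1\cdots x_n .
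\]
It is independent of the order of the factors, and is preserved by $\bZ_q$-algebra homomorphisms. The \emph{quantum torus} of a lattice with a skew form $\omega$ has a $\bZ_q$-basis $\{B_\lambda\}$ with $B_\lambda B_\mu=q^{\omega(\lambda,\mu)/2}B_{\lambda+\mu}$. We use three tori.
\begin{itemize}
\item $\A^q_\tri$ is the torus of $M$ with $\omega_A(\sff_\alpha,\sff_\beta)=\pi_{\alpha\beta}$. Its basis is $\{\mA(\mu)\}$, and $A_\alpha:=\mA(\sff_\alpha)$.
\item $\cZ^q_\tri$ is the torus of $N$ with $\omega_Z(\sfe_\alpha,\sfe_\beta)=-\ve_{\alpha\beta}$. Its basis is $\{\mZ(\lambda)\}$, and $Z_\alpha:=\mZ(\sfe_\alpha)$.
\item $\X^v_\tri\subset\cZ^q_\tri$ is the $\bZ_v$-span of the elements $\mX(\lambda):=\mZ(-2\lambda)$. Its generators $X_\alpha:=Z_\alpha^{-2}$ satisfy $X_\alpha X_\beta=v^{2\ve_{\alpha\beta}}X_\beta X_\alpha$.
\end{itemize}
Each triangle $T$ has its own torus $\cZ^q(T)$. We embed $\cZ^q_\tri$ into $\bigotimes_T\cZ^q(T)$ by sending $Z_\alpha$ to the product of its copies in the one or two triangles adjacent to $\alpha$.

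\begin{dfn}
The \emph{ensemble map} $p_\tri^\ast\colon N\to M$ is given by
\begin{equation}\label{eq:p}
p_\tri^\ast(\sfe_\alpha)=\sum_\beta\ve_{\alpha\beta}\sff_\beta-
\begin{cases}\sff_\alpha&\text{if }\alpha\in\bB,\\0&\text{otherwise.}\end{cases}
\end{equation}
The same symbol denotes the $\bZ_v$-linear map $\X^v_\tri\to\A^q_\tri$, $\mX(\lambda)\mapsto\mA(p_\tri^\ast\lambda)$.
\end{dfn}

\section{Skein algebras and the quantum trace}

Tangles are framed and lie in $\Sigma\times(-1,1)$. Diagrams carry the vertical framing, and the product $DD'$ places $D$ above $D'$.

\subsection{The Muller algebra}
The algebra $\Sk$ is spanned over $\bZ_q$ by isotopy classes of tangles with ends over $\bM$, modulo the Kauffman bracket relations and the relation that a trivial arc is zero. These relations imply the height exchange rule \cite[Section 3]{Le19}: for two ends at a marked point with consecutive heights, the diagram with the clockwise end higher is $q$ times the one with it lower.

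For an ideal arc $\alpha$ with distinct endpoints, $[\alpha]$ denotes its class. If the endpoints coincide, its two height orders give elements $q^{\pm1/2}[\alpha]$, and this defines $[\alpha]$. Arcs and loops which are disjoint away from $\bM$ commute up to powers of $q$.

\begin{thm}[{Muller \cite[Theorem 6.14 and Section 7.2]{Muller}}]\label{thm:Muller}
The algebra $\Sk$ embeds into its Ore localization at the edges of $\tri$, and this localization is $\A^q_\tri$, with $A_\alpha=[\alpha]$. If the flip of an interior edge $\kappa$ produces the edge $\kappa'$, then
\begin{equation}\label{eq:exchange}
A_{\kappa'}=\mA(g)+\mA(g+p_\tri^\ast\sfe_\kappa),\qquad
g:=-\sff_\kappa+\sum_\beta[-\ve_{\kappa\beta}]_+\sff_\beta ,
\end{equation}
where $[t]_+=\max(t,0)$.
\end{thm}

Thus all the tori $\A^q_\tri$ lie in the skew field $\cF=\Frac\Sk$, and $\cO_q(\A_\Sigma)$ is defined as their intersection. It contains the localization $\Sk[\partial^{-1}]$ at the boundary intervals. This inclusion is the cutting map of \cite{IK}.

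\subsection{The stated skein algebra}
The algebra $\St{\Sigma}$ of \cite{Le18} is spanned by tangles with ends over the boundary intervals. Ends over the same interval have distinct heights, and each end has a state $\pm$. Besides the Kauffman bracket relations there are two boundary relations, drawn in \cite[Section 1.2]{Le18}. First, a trivial arc is $0$ if its states agree, and is $q^{-1/2}$ for the states $(+,-)$. Second, two adjacent ends with consecutive heights satisfy $D_{-+}=q^2D_{+-}+q^{-1/2}D_0$, where $D_0$ joins the two ends to each other.

Sliding the ends of a tangle from $\bM$ in the positive direction of $\partial\Sigma$, and giving them the state $-$, sends the defining relations of $\Sk$ to defining relations of $\St{\Sigma}$. This yields an algebra homomorphism
\[
\iota\colon\Sk\to\St{\Sigma}.
\]

Consider a corner arc of a triangle which turns \emph{counterclockwise} about its vertex, from a side $\beta$ to a side $\beta'$. Write $c_{\beta\beta'}(s,s')$ for this arc with the states $s$ on $\beta$ and $s'$ on $\beta'$. The arc $c_{\beta\beta'}(-,+)$ is called \emph{bad}.

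\begin{thm}[Bonahon--Wong \cite{BW11}, L\^e \cite{Le18}]\label{thm:Le}
For a triangle $T$, the stated corner arcs generate $\St{T}$, and there is an algebra homomorphism $\Tr_T\colon\St{T}\to\cZ^q(T)$ with
\begin{equation}\label{eq:corner}
\Tr_T\,c_{\beta\beta'}(s,s')=
\begin{cases}0&\text{if }(s,s')=(-,+),\\ [Z_\beta^{-s}Z_{\beta'}^{-s'}]&\text{otherwise.}\end{cases}
\end{equation}
There is an algebra homomorphism $\Tr_\tri\colon\St{\Sigma}\to\cZ^q_\tri$ with the following property. If a stated tangle $D$ crosses each interior edge transversely, at distinct heights and with vertical framing, then
\begin{equation}\label{eq:statesum}
\Tr_\tri(D)=\sum_s\bigotimes_T\Tr_T(D|_T,s),
\end{equation}
where $s$ ranges over the assignments of states to these crossing points.
\end{thm}

As in \cite{IK}, our variables $Z_\alpha$ are inverse to those of \cite{BW11}. The \emph{quantum trace} $\Tr_\tri$ descends to the \emph{reduced} algebra $\rSt$, the quotient by the bad arcs at the marked points of $\Sigma$ \cite[Section 7]{CL}.

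\subsection{The trace of an edge}
The following is the key computation.

\begin{prop}\label{prop:edge}
For each $\alpha\in e(\tri)$ there is a vector $k_\alpha\in N$ such that
\[
\Tr_\tri(\iota A_\alpha)=\mZ(k_\alpha)\qquad\text{and}\qquad p_\tri^\ast(k_\alpha)=-2\sff_\alpha .
\]
\end{prop}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[gray!25] (-2.6,0) rectangle (2.6,-0.12);
\fill[gray!25] (-2.6,3) rectangle (2.6,3.12);
\draw[thick] (-2.6,0)--(2.6,0) node[right]{$\beta_0$};
\draw[thick] (-2.6,3)--(2.6,3);
\draw[blue] (0,0)--(0,3);
\node[blue,left] at (0,0.85) {$\alpha$};
\draw[blue] (0,0)--(30:2.1) node[right]{$\beta_1$};
\draw[blue] (0,0)--(60:2.1) node[right]{$\beta_2$};
\draw[blue] (0,0)--(155:1.6);
\draw[blue] (0,3)--++(225:2.1);
\draw[blue] (0,3)--++(335:1.4);
\draw[red,thick] (1.5,0) arc(0:90:1.5);
\draw[red,thick] (-1.5,3) arc(180:270:1.5);
\draw[red,thick,->] (40:1.5) arc(40:48:1.5);
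\draw[red,thick,->] (0,3)++(240:1.5) arc(240:250:1.5);
\node[red] at (1.5,-0.3) {$-$};
\node[red] at (-1.5,3.3) {$-$};
\fill (0,0) circle(1.6pt) node[below=3pt]{$m$};
\fill (0,3) circle(1.6pt);
\fill[red] (0,1.5) circle(1.3pt);
\end{tikzpicture}
\caption{The two tails of a slid edge. For the lower one, $\alpha=\beta_3$.}
\label{fig:fan}
\end{figure}

\begin{proof}
Take an end of $\alpha$, at a marked point $m$. Let $\beta_0,\beta_1,\dots,\beta_j=\alpha$ be the edges met on turning counterclockwise about $m$, from the boundary interval $\beta_0$ that starts at $m$ up to this end. Repetitions may occur, and so may $j=0$. Sliding the end onto $\beta_0$ drags it across $\beta_{j-1},\dots,\beta_1$.

Hence the slid edge is a simple arc $\gamma$ made of two \emph{tails} which meet at the midpoint of $\alpha$ (Figure \ref{fig:fan}). Each tail starts on the boundary with the state $-$, and is a chain of counterclockwise corner arcs
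\[
c_{\beta_0\beta_1},\ c_{\beta_1\beta_2},\ \dots,\ c_{\beta_{j-1}\beta_j}.
\]
If both ends of $\alpha$ are at $m$, one tail passes inside the other. If $\alpha\in\bB$, one tail is a point. In all cases put $k_\alpha:=\sum_\beta|\gamma\cap\beta|\,\sfe_\beta$.

\smallskip\noindent\emph{The trace.}
Lift $\gamma$ so that the height decreases strictly from one endpoint to the other. Then \eqref{eq:statesum} applies, and the corner arcs in each triangle are stacked in their order along $\gamma$. By \eqref{eq:corner}, in a nonzero term the state $-$ on $\beta_{i-1}$ forces the state $-$ on $\beta_i$. So only the term with all states $-$ survives. It equals $z_1\cdots z_n$, where the $z_i$ are the monomials $[Z_\beta Z_{\beta'}]$ of the successive corner arcs of $\gamma$. The lift with increasing height gives $z_n\cdots z_1$ in the same way.

The two lifts represent $q^{d/2}\iota A_\alpha$ and $q^{-d/2}\iota A_\alpha$ for some $d\in\{0,\pm1\}$. Since $[z_1\cdots z_n]=\mZ(k_\alpha)$, there is an integer $c$ with
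\[
q^{d/2}\,\Tr_\tri(\iota A_\alpha)=q^{c/2}\,\mZ(k_\alpha),\qquad
q^{-d/2}\,\Tr_\tri(\iota A_\alpha)=q^{-c/2}\,\mZ(k_\alpha).
\]
Therefore $c=d$, and the first formula follows.

\smallskip\noindent\emph{The exponent.}
Let $c_{\beta\beta'}$ lie in a triangle $T$ with third side $\beta''$. The counterclockwise order of the sides is $\beta',\beta,\beta''$, so
\[
\sum_\delta\big(\ve_{\beta\delta}(T)+\ve_{\beta'\delta}(T)\big)\sff_\delta
=(\sff_{\beta''}-\sff_{\beta'})+(\sff_\beta-\sff_{\beta''})=\sff_\beta-\sff_{\beta'} .
\]
Every point of $\gamma\cap\beta$ is the endpoint of exactly one corner arc in each triangle adjacent to $\beta$. By \eqref{eq:p}, the vector $p_\tri^\ast(k_\alpha)$ is therefore the sum of these differences over all corner arcs, plus the boundary terms of the two endpoints of $\gamma$. Each of the two tails contributes
\[
-\sff_{\beta_0}+(\sff_{\beta_0}-\sff_{\beta_1})+\dots+(\sff_{\beta_{j-1}}-\sff_{\beta_j})=-\sff_\alpha .\qedhere
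\]
\end{proof}

\begin{cor}\label{cor:psi}
The map $\Tr_\tri\circ\iota$ extends to an injective algebra homomorphism $\psi_\tri\colon\A^q_\tri\to\cZ^q_\tri$, and
\begin{equation}\label{eq:inverse}
\psi_\tri(p_\tri^\ast x)=x\qquad\text{for all }x\in\X^v_\tri .
\end{equation}
In particular, $p_\tri^\ast\colon\X^v_\tri\to\A^q_\tri$ is an injective algebra homomorphism.
\end{cor}

\begin{proof}
The edges are sent to units, so the extension exists by Theorem \ref{thm:Muller} and the universal property of localization. It preserves Weyl products, so $\psi_\tri\mA(\mu)=\mZ(k\mu)$, where $k\colon M\to N$ is the linear map $\sff_\alpha\mapsto k_\alpha$. We have $p_\tri^\ast k=-2\,\mathrm{id}$, so $k$ and $\psi_\tri$ are injective. As $M$ and $N$ have the same rank, also $kp_\tri^\ast=-2\,\mathrm{id}$. Thus $\psi_\tri(p_\tri^\ast\mX(\lambda))=\mZ(-2\lambda)=\mX(\lambda)$.
\end{proof}

\begin{ex}
Triangulate the annulus with boundary intervals $b,b'$ by two triangles with sides $(b,x,y)$ and $(b',x,y)$ in counterclockwise order. For $\alpha=b$ one tail is a point, and the other meets $b,y,x,b$. Thus $k_b=2\sfe_b+\sfe_x+\sfe_y$, and
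\[
p_\tri^\ast k_b=2(\sff_x-\sff_y-\sff_b)+(2\sff_y-\sff_b-\sff_{b'})+(\sff_b+\sff_{b'}-2\sff_x)=-2\sff_b .
\]
Along this tail $z_1z_2z_3=q^{-1/2}\mZ(k_b)$. Correspondingly, the decreasing lift has the counterclockwise end higher, and represents $q^{-1/2}\iota A_b$.
\end{ex}

\section{Quantum cluster algebras and the ensemble map}

\subsection{The cluster Poisson algebra}
Let $\tri'$ be obtained from $\tri$ by flipping $\kappa$ into $\kappa'$. We mark its data with a prime. Any two triangulations are joined by flips, and flips act on exchange matrices by mutation \cite{FST}: for $\alpha,\beta\neq\kappa'$,
\begin{equation}\label{eq:mutation}
\ve'_{\alpha\kappa'}=-\ve_{\alpha\kappa},\qquad
\ve'_{\alpha\beta}=\ve_{\alpha\beta}+[\ve_{\alpha\kappa}]_+\ve_{\kappa\beta}+\ve_{\alpha\kappa}[-\ve_{\kappa\beta}]_+ .
\end{equation}
(For the boundary entries, glue a triangle to each boundary interval.)

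The quantum dilogarithm $\Psi(y)=\prod_{n\ge1}(1+v^{2n-1}y)^{-1}$ satisfies $\Psi(v^2y)=(1+vy)\Psi(y)$. So if $yx=v^{2n}xy$, then $\Ad_{\Psi(y)}(x)=x\,\Psi(v^{2n}y)\Psi(y)^{-1}$ is rational in $x$ and $y$. Define $\sigma\colon N'\to N$ by $\sigma(\sfe'_{\kappa'})=-\sfe_\kappa$, and $\sigma(\sfe'_\alpha)=\sfe_\alpha+[\ve_{\alpha\kappa}]_+\sfe_\kappa$ for $\alpha\neq\kappa'$.

\begin{dfn}[\cite{FG09}]
The \emph{quantum cluster Poisson transformation} is the isomorphism
\[
\mu_\kappa^\ast\colon\Frac\X^v_{\tri'}\to\Frac\X^v_\tri,\qquad
\mX'(\lambda)\mapsto\Ad_{\Psi(X_\kappa)}\mX(\sigma\lambda).
\]
The algebra $\cO_v(\X_\Sigma)$ is the intersection of the tori $\X^v_\tri$ under these identifications. In other words, it consists of the families $x_\tri\in\X^v_\tri$ with $\mu_\kappa^\ast x_{\tri'}=x_\tri$ for all flips.
\end{dfn}

\subsection{The ensemble map under flips}
By Corollary \ref{cor:psi}, $p_\tri^\ast$ extends to an embedding $\Frac\X^v_\tri\to\cF$. The next lemma is a standard computation for cluster ensembles (see \cite{FG09,GS19} and \cite[Section 4.4]{IK}), which we include for completeness.

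\begin{lem}\label{lem:flip}
We have $p_\tri^\ast\circ\mu_\kappa^\ast=p_{\tri'}^\ast$. Hence $p_\Sigma^\ast(x):=p_\tri^\ast(x_\tri)$ is independent of $\tri$, and defines an algebra homomorphism $p_\Sigma^\ast\colon\cO_v(\X_\Sigma)\to\cO_q(\A_\Sigma)$.
\end{lem}

\begin{proof}
Put $y=p_\tri^\ast X_\kappa$. For $\lambda\in N$, the number $\omega_Z(\sfe_\kappa,\lambda)$ is the coefficient of $\sff_\kappa$ in $p_\tri^\ast\lambda$. Proposition \ref{prop:edge} thus gives $\omega_Z(-2\sfe_\kappa,k_\beta)=4\delta_{\kappa\beta}$, and so $yA_\beta=v^{-2\delta_{\kappa\beta}}A_\beta y$ by Corollary \ref{cor:psi}. It follows that $\Ad_{\Psi(y)}$ fixes $A_\beta$ for $\beta\neq\kappa$, and sends $\mA(g)$ to $\mA(g)(1+vy)$, which is $A_{\kappa'}$ by \eqref{eq:exchange}. Taking Weyl products, we get
\[
\mA'(\mu)=\Ad_{\Psi(y)}\mA(\tau\mu)\qquad(\mu\in M'),
\]
where $\tau(\sff'_{\kappa'})=g$ and $\tau(\sff'_\beta)=\sff_\beta$ for $\beta\neq\kappa'$.

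By \eqref{eq:mutation}, $\tau p_{\tri'}^\ast\sfe'_{\kappa'}=-p_\tri^\ast\sfe_\kappa$. For $\alpha\neq\kappa'$, the terms $\ve_{\alpha\kappa}[-\ve_{\kappa\beta}]_+$ in \eqref{eq:mutation} cancel against those of $-\ve_{\alpha\kappa}g$, leaving $\tau p_{\tri'}^\ast\sfe'_\alpha=p_\tri^\ast\sfe_\alpha+[\ve_{\alpha\kappa}]_+p_\tri^\ast\sfe_\kappa$. So $\tau p_{\tri'}^\ast=p_\tri^\ast\sigma$, and
\[
p_{\tri'}^\ast\mX'(\lambda)=\Ad_{\Psi(y)}\mA(p_\tri^\ast\sigma\lambda)=p_\tri^\ast\mu_\kappa^\ast\mX'(\lambda).\qedhere
\]
\end{proof}

\section{The duality maps}

\subsection{Laminations and their skein lifts}
We recall the definitions from \cite{FG07,Ish,IK}. A \emph{curve} is an essential simple loop, or an essential simple arc with ends on boundary intervals. It is \emph{peripheral} if it is an arc cutting off a single marked point.

An \emph{integral $\A$-lamination} $L=\{(\gamma_i,w_i)\}$ is a collection, up to isotopy, of disjoint and pairwise non-isotopic curves with nonzero integer weights. Only peripheral curves may have negative weights. Put $\sfa_\beta(L)=\frac12\sum_iw_i|\gamma_i\cap\beta|$, with the curves in minimal position. The set $\A_\Sigma(\bZ^\sfT)$ consists of the \emph{congruent} laminations, those with $\sfa_\beta(L)\in\bZ$ for all edges $\beta$ of one, and hence of every, triangulation.

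A point of $\X_\Sigma(\bZ^\sfT)$ is a pair $(L,\nu)$, where $L$ has no peripheral curves and $\nu\in\bZ^\bB$. The map $\pT$ deletes the peripheral curves of a lamination, and records as $\nu_\alpha$ the weight of the one around the terminal point of $\alpha\in\bB$.

For an arc $\gamma$, let $\gamma^\bM$ be the ideal arc obtained by sliding both ends in the negative direction until they reach $\bM$. Then
\begin{equation}\label{eq:shift}
[\gamma^-]:=\iota[\gamma^\bM]
\end{equation}
is the Weyl-normalized arc $\gamma$ with both states $-$. If $\gamma$ is peripheral, $[\gamma^-]$ is invertible in $\rSt$, and its inverse is the same arc with both states $+$ \cite{CL,LY22}. Let $T_w$ be the Chebyshev polynomial defined by $T_w(t+t^{-1})=t^w+t^{-w}$.

\begin{dfn}[{\cite[Section 5.1]{IK}}]
The \emph{skein lifts} are the Weyl products
\begin{align*}
S_\A(L)&=\Big[\prod_{\text{loops}}T_{w_i}(\gamma_i)\prod_{\text{arcs}}[\gamma_i^-]^{w_i}\Big]\in\rSt,\\
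S_\X(L,\nu)&=\Big[\prod_{\text{loops}}T_{w_i}(\gamma_i)\prod_{\text{arcs}}[\gamma_i^\bM]^{w_i}\prod_{\alpha\in\bB}A_\alpha^{\nu_\alpha}\Big]\in\Sk[\partial^{-1}].
\end{align*}
The \emph{quantum duality maps} are $\bI_\A(L):=(\Tr_\tri S_\A(L))_\tri$ and $\bI_\X(L,\nu):=S_\X(L,\nu)$.
\end{dfn}

We have yet to see that $\bI_\A$ takes values in $\cO_v(\X_\Sigma)$. A parity count shows that it involves no square roots, either of the $X_\beta$ or of $q$.

\begin{lem}\label{lem:parity}
Let $L$ be an integral $\A$-lamination. In every monomial of $\Tr_\tri S_\A(L)$, the exponent of $Z_\beta$ is congruent to $2\sfa_\beta(L)$ modulo $2$. If $L$ is congruent, then $\Tr_\tri S_\A(L)\in\X^v_\tri$.
\end{lem}

\begin{proof}
Grade the ring $\cZ^q(T)$ by $(\bZ/2)^4$, using the exponents of $q^{1/2}$ and of the three variables in an ordered monomial. Grade $\St{T}$ by the same group: the degree of $q^{j/2}D$ records $j$ plus the number of arcs of $D$, and the number of ends of $D$ on each side. The relations are homogeneous, because an odd power of $q^{1/2}$ occurs in them exactly when two ends on one side disappear. By \eqref{eq:corner}, $\Tr_T$ preserves degrees.

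Now let a stated tangle $D$ as in \eqref{eq:statesum} meet each edge $\beta$ in $i_\beta$ points. It is cut into $n=\sum_{\beta\notin\bB}i_\beta+\frac12\sum_{\beta\in\bB}i_\beta$ arcs. So $\Tr_\tri(D)$ is a $\bZ_v$-combination of ordered monomials $q^{n/2}\prod_\beta Z_\beta^{\lambda_\beta}$ with $\lambda_\beta\equiv i_\beta\pmod 2$.

We may assume that all weights of $L$ are positive. Indeed, changing a peripheral weight $w$ to $-w$ preserves the parities of the $2\sfa_\beta(L)$. By Proposition \ref{prop:edge} it multiplies $\Tr_\tri S_\A(L)$ by an element $q^r\mZ(-2wk_\alpha)$ with $r\in\bZ$ and $\alpha\in\bB$, which is a unit of $\X^v_\tri$.

Since the polynomial $T_w$ has the parity of $w$, the element $S_\A(L)$ is then a $\bZ$-combination of terms $q^{j/2}D$ with $i_\beta\equiv2\sfa_\beta(L)$. This proves the first claim. The Weyl normalization contributes $\pm1$ to $j$ for each pair of ends on a common interval. If all $i_\beta$ are even, we get
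\[
j\equiv\sum_{\beta\in\bB}\binom{i_\beta}{2}\equiv\frac12\sum_{\beta\in\bB}i_\beta\equiv n\pmod2,
\]
which proves the second.
\end{proof}

\subsection{Proof of the compatibility}

\begin{thm}\label{thm:main}
For every $L\in\A_\Sigma(\bZ^\sfT)$ we have $\bI_\A(L)\in\cO_v(\X_\Sigma)$ and
\[
p_\Sigma^\ast\,\bI_\A(L)=\bI_\X(\pT L).
\]
\end{thm}

\begin{proof}
Write $x_\tri=\Tr_\tri S_\A(L)$ and $u=\bI_\X(\pT L)$. The peripheral arc $\gamma$ around the terminal point of $\alpha\in\bB$ has $\gamma^\bM=\alpha$. Hence
\[
u=\Big[\prod_{\text{loops}}T_{w_i}(\gamma_i)\prod_{\text{arcs}}[\gamma_i^\bM]^{w_i}\Big],
\]
where the products run over all curves of $L$, including the peripheral ones. The homomorphism $\psi_\tri$ extends $\Tr_\tri\circ\iota$, so applying it to each factor and using \eqref{eq:shift} gives
\begin{equation}\label{eq:key}
\psi_\tri(u)=x_\tri .
\end{equation}
By Lemma \ref{lem:parity} we have $x_\tri\in\X^v_\tri$, so also $\psi_\tri(p_\tri^\ast x_\tri)=x_\tri$ by \eqref{eq:inverse}. Since $\psi_\tri$ is injective, $p_\tri^\ast x_\tri=u$ for every $\tri$.

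For a flip, Lemma \ref{lem:flip} now gives $p_\tri^\ast(\mu_\kappa^\ast x_{\tri'})=u=p_\tri^\ast x_\tri$, whence $\mu_\kappa^\ast x_{\tri'}=x_\tri$. So the family $(x_\tri)$ belongs to $\cO_v(\X_\Sigma)$, and $p_\Sigma^\ast$ sends it to $u$.
\end{proof}

\subsection{The basis property}
For this application we use two more results of Muller. First, $\Sk[\partial^{-1}]$ has a $\bZ_q$-basis of Weyl-normalized simple multicurves, in which boundary arcs may have negative multiplicity \cite[Section 5]{Muller}. Second, $\Sk[\partial^{-1}]=\cO_q(\A_\Sigma)$ if each component of $\Sigma$ has at least two marked points \cite[Theorem 9.8]{Muller}.

\begin{thm}\label{thm:basis}
If each component of $\Sigma$ has at least two marked points, then the elements $\bI_\A(L)$ with $L\in\A_\Sigma(\bZ^\sfT)$ form a $\bZ_v$-basis of $\cO_v(\X_\Sigma)$.
\end{thm}

\begin{proof}
Let $L$ range over all integral $\A$-laminations, congruent or not. The elements $S_\X(\pT L)$ arise from Muller's basis by the unitriangular change $\gamma^w\mapsto T_w(\gamma)$ on loops, so they form a $\bZ_q$-basis of $\cO_q(\A_\Sigma)$. Linear independence therefore follows from Theorem \ref{thm:main}.

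Given $x\in\cO_v(\X_\Sigma)$, write $p_\Sigma^\ast x=\sum_L(c_L+q^{1/2}c'_L)\,S_\X(\pT L)$ with $c_L,c'_L\in\bZ_v$. The proof of \eqref{eq:key} did not use congruence, so applying $\psi_\tri$ gives
\[
x_\tri=\sum_L(c_L+q^{1/2}c'_L)\,\Tr_\tri S_\A(L).
\]
The torus $\cZ^q_\tri$ is the direct sum of $\X^v_\tri$, of $q^{1/2}\X^v_\tri$, and of the $\bZ_q$-span of the monomials having an odd exponent. Projecting onto the first summand and using Lemma \ref{lem:parity}, we obtain $x=\sum_{L\text{ congruent}}c_L\,\bI_\A(L)$.
\end{proof}

\end{document}
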